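\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Br}{\operatorname{Br}}

\begin{document}

\title[Line segments and Carleson's problem]{Line segments and Carleson's problem for dispersive equations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B37; Secondary 42B25, 28A80}
\keywords{Pointwise convergence; dispersive equation; $k$-broad ``norm''; Fourier decay}

\begin{abstract}
We determine, in every dimension, the analytic homogeneous symbols $\phi$ for which the classical Sobolev exponent in Carleson's problem for $e^{it\phi(D)}$ is sharp. It is sharp exactly when the graph of $\phi$ contains a non-horizontal line segment. In particular, it can be lowered for the fractional Schr\"odinger equation of order less than one and for the linear Zakharov--Kuznetsov equation. The proof is a broad-narrow induction over classes of frequency sets, and it uses no curvature hypothesis. The same argument characterizes the smooth hypersurfaces on which the Fourier transforms of fractal measures decay faster than the trivial rate.
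\end{abstract}
\maketitle

\section{Introduction}

Consider the Cauchy problem
\begin{equation}
\begin{cases}
i\partial_tu+\phi(D)u=0,\quad (x,t)\in\R^n\times\R,\\
u(x,0)=f(x),
\end{cases}
\end{equation}
whose solution is $u=e^{it\phi(D)}f$. We call $\phi$ a \emph{symbol of order} $a>0$ if it is real-valued, real-analytic on $\R^n\setminus\{0\}$ and positively homogeneous of degree $a$. When $a>1$ we also make the usual principal type assumption, that $\nabla\phi\ne0$ away from the origin.

Carleson's problem \cite{Ca} is to find the infimum $s(\phi)$ of those $s\ge0$ for which $e^{it_j\phi(D)}f\to f$ almost everywhere, for every $f\in H^s(\R^n)$ and every sequence $t_j\to0$. Convergence follows from the maximal estimate
\begin{equation}\label{max}
\Big\|\sup_{0<t<1}|e^{it\phi(D)}f|\Big\|_{L^2(B(0,1))}\lesssim\|f\|_{H^s}.
\end{equation}
By the work of Cowling \cite{Co}, Sj\"olin \cite{Sj1}, Vega \cite{Ve} and Kenig--Ponce--Vega \cite{KPV}, this holds for
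\[
s>s_a:=\tfrac12\min\{a,1\}.
\]
The proof combines an $L^2$ space-time bound with Sobolev embedding in time, and it ignores the shape of the graph of $\phi$. This leaves the following question.

\begin{problem}\label{prob}
For which symbols of order $a$ is $s(\phi)<s_a$?
\end{problem}

For $\phi=|\xi|^2$, Carleson \cite{Ca} and Dahlberg--Kenig \cite{DK} found $s(\phi)=\frac14$ when $n=1$. In dimensions $n\ge3$ the exponent $\frac12$ was first lowered by Bourgain \cite{Bo1}. The value $s(\phi)=\frac n{2(n+1)}$ is now known from \cite{Bo2,DGL,DZ}. Cho--Ko \cite{CK} extended the upper bound to elliptic phases, and Li--Zhao--Zhao \cite{LZZ} treated certain finite type phases in the plane. In the other direction, $s(\phi)=\frac12$ for the wave equation \cite{Wa} and for the non-elliptic Schr\"odinger equation \cite{RVV}. Lower bounds for polynomials of higher degree are given in \cite{ACP,EP}. For $|\xi|^a$ with $0<a<1$ and $n\ge2$, the bounds recorded in \cite{CKKL} are $\frac a4\le s(\phi)\le\frac a2$.

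We solve Problem \ref{prob} completely. A line segment in $\R^n\times\R$ is called \emph{horizontal} if the last coordinate is constant on it.

\begin{theorem}\label{main}
Let $n\ge1$, let $\phi$ be a symbol of order $a$, and let $\Gamma=\{(\xi,\phi(\xi)):\xi\neq0\}$.
\begin{enumerate}
\item[(i)] If $\Gamma$ contains a non-horizontal line segment, then $s(\phi)=s_a$.
\item[(ii)] Otherwise there is $\e>0$ such that \eqref{max} holds for all $s>(1-\e)s_a$. In particular $s(\phi)<s_a$.
\end{enumerate}
\end{theorem}

Part (i) rests on a Knapp type example, as in \cite{RVV}. The substance of the theorem is (ii), where the Hessian of $\phi$ may be indefinite or degenerate. Horizontal segments cannot be excluded, since every real zero $\xi\ne0$ of $\phi$ produces one.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] For each $n$ there is $\e_n>0$ such that $s(|\xi|^a)\le(1-\e_n)\frac a2$ for all $0<a<1$.
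\item[(b)] For each $n\ge2$, the Zakharov--Kuznetsov symbol $\phi=\xi_1|\xi|^2$ has $s(\phi)<\frac12$.
\item[(c)] If $n=2$, every homogeneous polynomial $\phi$ of principal type and degree at least three has $s(\phi)<\frac12$.
\end{enumerate}
\end{corollary}

We know of no earlier bound below $s_a$ in (a) for $n\ge3$, in (b), or in (c) for polynomials that change sign. Table \ref{tab} compares these cases with the known ones. The gain $\e$ that we obtain is very small, and we do not determine the value of $s(\phi)$ in case (ii).

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$\phi$ & segments in $\Gamma$ & $s(\phi)$ & reference\\ \hline
$|\xi|$ & some non-horizontal & $=1/2$ & \cite{Co,Wa}\\
$\xi_1^2-\xi_2^2$ & some non-horizontal & $=1/2$ & \cite{RVV}\\
$|\xi|^2$ & none & $<1/2$ & \cite{Bo1,DZ}\\
$|\xi|^a$, $0<a<1$ & none & $<a/2$ & Corollary \ref{cor}\\
$\xi_1|\xi|^2$ & only horizontal & $<1/2$ & Corollary \ref{cor}\\ \hline
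\end{tabular}
\medskip
\caption{Instances of Theorem \ref{main}.}\label{tab}
\end{table}

The earlier improvements in higher dimensions follow the broad-narrow method of Bourgain--Guth \cite{BG}. The broad part is handled by the multilinear restriction theorem \cite{BCT}. The narrow part is handled by decoupling or rescaling, and this is where ellipticity enters. Once the Hessian is indefinite, rescaled pieces of $\Gamma$ converge to a ruled quadric, for which there is no gain. The related difficulties in the restriction problem for saddle surfaces in $\R^3$ are treated in \cite{GO,GLX}.

A related argument appears in the work of Gao--Liu--Miao--Xi \cite{GLMX} on local smoothing. They prove a $k$-broad estimate, in the sense of Guth \cite{Gu}, uniformly for a class of cones. They then close a broad-narrow induction by letting the class vary with the scale. We also use a broad-narrow induction, with classes of frequency sets in place of classes of cones.

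There are two obstacles. First, no narrow decoupling theorem is available in our generality. We show instead that the narrow part lies, at a much coarser scale, in sets of one higher codimension, cut out by directional derivatives of the function defining $\Gamma$. The only exception is the set where $\Gamma$ is flat in the narrow direction. So we induct on the codimension, somewhat as in \cite{Gu}, but with no polynomial partitioning. Second, horizontal segments make the flat set non-empty, and then there is no gain for general $n$-dimensional measures on $\R^{n+1}$. Here we use that the maximal function is taken in time: we slice across the segments and induct on $n$.

Section \ref{s2} contains the reductions and defines the classes. Section \ref{s3} proves the geometric lemma, Section \ref{s4} the $k$-broad estimate, and Section \ref{s5} carries out the induction on the codimension. In Section \ref{s6} we prove Theorem \ref{main} and Corollary \ref{cor}, and give an application to the Fourier decay of measures.

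\medskip
\noindent{\bf Notation.} We write $X\lesssim Y$ for $X\le CY$. A function has \emph{spectrum in} $\Sigma$ if its Fourier transform vanishes almost everywhere outside $\Sigma$. In each dimension $d$ we fix a Schwartz function $\psi$ with spectrum in $B(0,1)$ and $|\psi|\ge1$ on $[-1,1]^d$. For a cube $B$ of side $r$ and center $x_B$, put $\psi_B(x)=\psi((x-x_B)/r)$. Then $\sum_B|\psi_B|^2\lesssim1$ when $B$ runs over a tiling. For each subspace $U\subset\R^d$ we fix an orthonormal basis and write $\partial_U^\beta$ for the partial derivatives in that basis.

\section{Preliminaries}\label{s2}

\subsection{Basic reductions}
The following lemma is a form of the time localization in \cite{Le}.

\begin{lemma}\label{red}
Let $0\le\e<1$. Suppose that, for $0<\delta\le1$,
\begin{equation}\label{loc}
\|F\|_{L^2_xL^\infty_t(\R^{n+1})}^2\lesssim\delta^\e\|F\|_2^2
\end{equation}
whenever $F$ has spectrum in $\{(\xi,\tau):\frac14\le|\xi|\le4,\ |\tau-\phi(\xi)|\le\delta\}$. Then \eqref{max} holds for $s>(1-\e)s_a$.
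\end{lemma}

\begin{proof}
Bounded frequencies are handled by the Cauchy--Schwarz inequality. By Littlewood--Paley decomposition and scaling, it suffices to prove
\begin{equation}\label{scaled}
\Big\|\sup_{0<t<L^a}|u|\Big\|_{L^2(B(0,L))}^2\lesssim L^{(1-\e)\min\{a,1\}}\|f\|_2^2
\end{equation}
for large $L$, where $u=e^{it\phi(D)}f$ and $f$ has spectrum in $\{\frac12\le|\xi|\le2\}$.

If $a\le1$, apply \eqref{loc} to $F=\psi(t/L^a)u$ with $\delta=L^{-a}$, and note that $\|F\|_2^2\sim L^a\|f\|_2^2$.

If $a>1$, then $\int_\R\int_{B(x_0,L)}|u|^2\,dx\,dt\lesssim L\|f\|_2^2$ for every $x_0$. To see this, split $\widehat f$ among finitely many small cubes, on each of which some $|\partial_j\phi|\gtrsim1$. Then replace $\xi_j$ by $\phi(\xi)$ as a variable and use Plancherel's theorem with $x_j$ fixed. Hence the functions $F_j=\psi(x/L,t/L-j)u$, $j\in\mathbb Z$, satisfy $\sum_j\|F_j\|_2^2\lesssim L\|f\|_2^2$. Applying \eqref{loc} to each of them with $\delta\sim L^{-1}$ and summing gives \eqref{scaled}.
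\end{proof}

By Bernstein's inequality in $t$, \eqref{loc} always holds with $\e=0$. This recovers the bound $s(\phi)\le s_a$.

\subsection{A class of phase functions}
We need a quantitative form of the hypothesis in Theorem \ref{main}(ii) which passes to hyperplane sections.

\begin{definition}
Let $N\ge2$, $0<\theta\le1$ and $C_0\ge1$. A real function $\phi$, smooth near a closed ball $D$, lies in $\mathbf\Phi(N,\theta,C_0)$ on $D$ if
\begin{equation}\label{T}
|\phi(\xi+rv)-\phi(\xi)|\le C_0\max_{2\le j\le N}|\partial_v^j\phi(\xi)|^\theta
\end{equation}
whenever $|v|=1$ and $\xi,\ \xi+rv\in D$.
\end{definition}

\begin{lemma}\label{an}
Let $\phi$ be real-analytic near $D$, and suppose that every line segment in its graph is horizontal. Then $\phi\in\mathbf\Phi(N,\theta,C_0)$ on $D$ for some $N,\theta,C_0$.
\end{lemma}

\begin{proof}
The functions $(\xi,v)\mapsto\partial_v^j\phi(\xi)$ extend holomorphically to a common neighborhood of $D\times S^{n-1}$. A decreasing sequence of analytic sets is stationary on compact sets \cite[Ch.~V]{Na}. Hence there is $N$ such that, at any $(\xi,v)\in D\times S^{n-1}$, the vanishing of $\partial_v^j\phi(\xi)$ for $2\le j\le N$ implies its vanishing for all $j\ge2$. At such a point $\phi$ is affine on the chord $D\cap(\xi+\R v)$, and so it is constant there by hypothesis.

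Thus the left side of \eqref{T} vanishes wherever $\max_j|\partial_v^j\phi(\xi)|$ does. Both are continuous subanalytic functions on a compact set of triples $(\xi,v,r)$. For two such functions $f_1,f_2$, the \L ojasiewicz inequality \cite[Theorem 6.4]{BM} states that $f_2^{-1}(0)\subset f_1^{-1}(0)$ implies $|f_1|\le C_0|f_2|^\theta$ for some $C_0$ and $\theta>0$. This is \eqref{T}.
\end{proof}

\subsection{Classes of frequency sets}\label{setting}
From here to the end of Section \ref{s5} we work in $\R^d$. Fix $1\le\alpha<d$ and $N\ge2$, and put
\[
k=\lfloor\alpha\rfloor+1,\qquad \ell=d-k+1 .
\]
Fix a compact set $\Omega$ and $\rho>0$, and let $\Omega_m=\{\xi:\dist(\xi,\Omega)\le m\rho\}$. Fix a real function $g$, smooth near $\Omega_{d+2}$, with $|\nabla g|\ge1$ on $\Omega$. Implicit constants may depend on $d,\alpha,N,\rho$, the diameter of $\Omega$, and bounds for finitely many derivatives of $g$ on $\Omega_{d+2}$.

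Let $\mathfrak M_\alpha$ be the set of positive measures with $\mu(B(x,r))\le r^\alpha$ for all $x$ and all $r\ge1$. For $\mu\in\mathfrak M_\alpha$ and a bounded measurable set $\Sigma$, let $Q_\mu(\Sigma)$ be the least constant such that
\[
\int|F|^2\,d\mu\le Q_\mu(\Sigma)\|F\|_2^2
\]
for all $F\in L^2$ with spectrum in $\Sigma$. It increases with $\Sigma$. Splitting $\widehat F$ into disjointly supported pieces and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{sub}
Q_\mu(\Sigma_1\cup\dots\cup\Sigma_J)\le Q_\mu(\Sigma_1)+\dots+Q_\mu(\Sigma_J).
\end{equation}

We recall the Plancherel--P\'olya inequality \cite[Ch.~1]{Tr}. If $F\in L^2$ has spectrum in a set of diameter $O(1/K)$, and $B$ is a cube of side $K$, then for $p>0$ and $x\in B$,
\begin{equation}\label{PP}
\sup_B|F|^p\lesssim_p\int|F(x+y)|^pw_K(y)\,dy,\qquad w_K(y)=K^{-d}(1+|y|/K)^{-2d}.
\end{equation}
Taking $K=1$ and $p=2$ gives $Q_\mu(\Omega_{d+2})\lesssim1$.

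Let $\mathcal G$ be the set of functions $\partial_{v_1}\cdots\partial_{v_j}g$, where $0\le j\le N-1$ and the $v_i$ are unit vectors. The derivatives of each order are bounded uniformly over $\mathcal G$.

\begin{definition}
Let $1\le m\le d+1$, $A\ge1$ and $0<\lambda<1$. The class $\mathbf\Sigma_m(\lambda,A)$ consists of the sets
\begin{equation}\label{class}
\big\{\xi\in\Omega_m:\ |g_i(\xi)|\le\lambda^A\ (1\le i\le m),\quad|\nabla g_1\wedge\dots\wedge\nabla g_m|(\xi)\ge\lambda\big\},
\end{equation}
where $g_1=g$ and $g_2,\dots,g_m\in\mathcal G$. The \emph{flat set} of a subspace $U$ is
\[
\mathcal F_U(\lambda)=\big\{\xi\in\Omega_{d+1}:\ |\partial_U^\beta g(\xi)|\le\lambda\text{ for }0\le|\beta|\le N\big\}.
\]
\end{definition}

\section{A geometric lemma}\label{s3}

In this section we show that the part of a set \eqref{class} which is almost tangent to $U$ either is flat along $U$ or has higher codimension.

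\begin{lemma}\label{geo}
Let $1\le m\le d$ and $A\ge1$, and let $\lambda>0$ be sufficiently small. Define
\[
\lambda_N=\lambda,\qquad\lambda_j=\lambda_{j+1}^{3A}\quad(1\le j<N).
\]
Let $g_1=g$ and $g_2,\dots,g_m\in\mathcal G$, and let $U$ be a subspace. Let $Z$ be the set of $\xi\in\Omega_{m+1}$ such that
\begin{equation}\label{Z}
|g_i(\xi)|\le\lambda_1,\qquad|\partial_vg_i(\xi)|\le\lambda_1,\qquad|\nabla g_1\wedge\dots\wedge\nabla g_m|(\xi)\ge\lambda/2
\end{equation}
for all $i\le m$ and all unit vectors $v\in U$. Then $Z$ is covered by $\mathcal F_U(\lambda)$ and $O(1)$ further sets, each of which belongs to $\mathbf\Sigma_{m+1}(\lambda',A)$ for some $\lambda'\le\lambda$.
\end{lemma}

\begin{proof}
Fix $\xi\in Z$ and put $M_j=\max_{|\beta|\le j}|\partial_U^\beta g(\xi)|$. By \eqref{Z}, $M_1\le\lambda_1$. Let $j\le N$ be the largest index with $M_j\le\lambda_j$. If $j=N$, then $\xi\in\mathcal F_U(\lambda)$.

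Suppose that $j<N$. Then $M_{j+1}>\lambda_{j+1}\ge M_j$, so $M_{j+1}$ is attained by a derivative of order exactly $j+1$. Hence there are $\beta$ with $|\beta|=j$ and a basis vector $v$ of $U$ such that $g_{m+1}:=\partial_U^\beta g\in\mathcal G$ satisfies
\[
|g_{m+1}(\xi)|\le\lambda_j,\qquad|\partial_vg_{m+1}(\xi)|>\lambda_{j+1}.
\]
Write $\Xi=(\nabla g_1\wedge\dots\wedge\nabla g_m)(\xi)$ and $u=\nabla g_{m+1}(\xi)$. Let $\iota_v$ denote contraction with $v$, which does not increase norms. By \eqref{Z} we have $|\iota_v\Xi|\lesssim\lambda_1$, and
\[
\iota_v(\Xi\wedge u)=(\iota_v\Xi)\wedge u+(-1)^m(v\cdot u)\,\Xi .
\]
Since $\lambda\ge\lambda_{j+1}$ and $\lambda_1\le\lambda_{j+1}^3$, it follows that for small $\lambda$,
\[
|\Xi\wedge u|\ge\tfrac12\lambda\lambda_{j+1}-C\lambda_1\ge\tfrac12\lambda_{j+1}^2-C\lambda_{j+1}^3\ge\lambda_{j+1}^3 .
\]
Put $\lambda'=\lambda_{j+1}^3$. Then $(\lambda')^A=\lambda_j\ge\lambda_1$. So $\xi$ lies in the member of $\mathbf\Sigma_{m+1}(\lambda',A)$ defined by $g_1,\dots,g_{m+1}$. This set depends on $\xi$ only through $\beta$, for which there are $O(1)$ choices.
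\end{proof}

\section{The $k$-broad estimate}\label{s4}

We use the following form of the multilinear restriction theorem. See \cite[Theorem 1.16, Lemma 2.2 and Section 5]{BCT}, and also \cite{Be}.

\begin{theorem}[\cite{BCT}]\label{BCT}
Let $2\le k\le d$. For $1\le j\le k$, let $S_j$ be the graph of a smooth function $\varphi_j$ over the ball of radius $\frac12$ in $e_j^\perp$, with $|\nabla\varphi_j|$ less than a small dimensional constant. Let $R\ge1$, and let $G_j$ have spectrum in the $R^{-1}$-neighborhood of $S_j$. Then for every $\eta>0$ and every ball $B_R$ of radius $R$,
\[
\Big\|\prod_{j=1}^k|G_j|^{1/k}\Big\|_{L^{\frac{2k}{k-1}}(B_R)}\le C R^{-\frac12+\eta}\prod_{j=1}^k\|G_j\|_2^{1/k}.
\]
Here $C$ depends on $d$, $\eta$ and bounds for finitely many derivatives of the $\varphi_j$.
\end{theorem}

We need polynomial dependence on the transversality, which follows from a change of variables.

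\begin{lemma}\label{ml}
Let $\omega>0$ be small and $0<\delta\le\omega^3$. Let $h_1,\dots,h_k\in\mathcal G$ and $\xi_1,\dots,\xi_k\in\Omega_d$ satisfy
\[
|h_j(\xi_j)|\le\delta,\qquad|\nabla h_1(\xi_1)\wedge\dots\wedge\nabla h_k(\xi_k)|\ge\omega .
\]
Suppose that $F_j$ has spectrum in $\{\xi:|\xi-\xi_j|\lesssim\omega^3,\ |h_j(\xi)|\lesssim\delta\}$. Then for $0<\eta<\frac12$ and every cube $P$ of side $\delta^{-1}$,
\[
\Big\|\prod_{j=1}^k|F_j|^{1/k}\Big\|_{L^{\frac{2k}{k-1}}(P)}\lesssim_\eta\omega^{-C}\delta^{\frac12-\eta}\prod_{j=1}^k\|F_j\|_2^{1/k},\qquad C=C(d).
\]
\end{lemma}

\begin{proof}
Let $T$ be the matrix whose rows are the vectors $\nabla h_j(\xi_j)$, followed by an orthonormal basis of their orthogonal complement. Then $\|T\|\lesssim1$, $|\det T|\ge\omega$ and $\|T^{-1}\|\lesssim\omega^{-1}$. With $r=\omega^{5/2}$, define
\[
\widehat G_j(\zeta)=\widehat F_j(\xi_j+rT^{-1}\zeta),\qquad
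\tilde h_j(\zeta)=r^{-1}\big(h_j(\xi_j+rT^{-1}\zeta)-h_j(\xi_j)\big).
\]
We have $\tilde h_j(0)=0$ and $\nabla\tilde h_j(0)=e_j$. On the unit ball, the derivatives of $\tilde h_j$ of order $i\ge2$ are $O_i(r^{i-1}\omega^{-i})=O_i(\omega^{1/2})$. Thus $\{\tilde h_j=0\}$ contains a graph $S_j$ through the origin as in Theorem \ref{BCT}, with uniform bounds.

The spectrum of $G_j$ lies in $\{|\zeta|\lesssim\omega^{1/2},\ |\tilde h_j|\lesssim\delta/r\}$. Hence it lies in the $R^{-1}$-neighborhood of $S_j$, with $R\sim r/\delta$. Moreover
\[
|F_j(x)|=r^d|\det T|^{-1}\,|G_j(r(T^{-1})^{\rm t}x)|,
\]
and the image of $P$ under $r(T^{-1})^{\rm t}$ is covered by $O(\omega^{-d})$ balls of radius $R$. Apply Theorem \ref{BCT} on each ball and change variables back. All the Jacobian factors lie between $\omega^{C}$ and $\omega^{-C}$.
\end{proof}

We now define the broad ``norm''. Let $1\le m\le d$ and $g_1,\dots,g_m\in\mathcal G$. Let $\nu>0$ be small, and set
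\begin{equation}\label{K}
K=\nu^{-3k},\qquad0<\delta\le K^{-1}.
\end{equation}
Let $F$ have spectrum in a set $\Sigma\subset\Omega_m$ on which $|g_i|\le\delta$ for all $i$.

Tile frequency space by cubes $\tau$ of side $K^{-1}$, keep the $O(K^d)$ cubes that meet $\Sigma$, and choose $\xi_\tau\in\tau\cap\Sigma$. Write $F=\sum_\tau F_\tau$, where $\widehat F_\tau=\chi_\tau\widehat F$. Given a subspace $V$, say that $\tau$ is \emph{$V$-narrow} if
\[
\dist(\nabla g_i(\xi_\tau),V)\le\nu\quad\text{for all }i\le m .
\]
Tile physical space by half-open cubes $B$ of side $K$, and put
\[
\Br F(B)=\min_{\dim V=k-1}\ \max_{\tau\text{ not $V$-narrow}}\ \sup_B|F_\tau|,\qquad
\|F\|_{{\rm BL}_k(\mu)}^2=\sum_B\mu(B)\Br F(B)^2 .
\]
An empty maximum is zero. The minimum is attained because only finitely many values occur.

\begin{proposition}\label{broad}
Let $\mu\in\mathfrak M_\alpha$ and $\kappa=\frac12(1-\frac\alpha k)>0$. Then
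\[
\|F\|_{{\rm BL}_k(\mu)}^2\lesssim K^C\delta^\kappa\|F\|_2^2,\qquad C=C(d).
\]
\end{proposition}

\begin{proof}
Suppose that $\Br F(B)>0$. For every subspace $V$ of dimension at most $k-1$, there is a cube $\tau$ which is not $V$-narrow and has $\sup_B|F_\tau|\ge\Br F(B)$. Starting from $V=\{0\}$, we can therefore choose successively cubes $\tau_1,\dots,\tau_k$ with this lower bound, and functions $h_j\in\{g_1,\dots,g_m\}$, such that each vector $\nabla h_j(\xi_{\tau_j})$ is at distance more than $\nu$ from the span of the earlier ones. The cubes need not be distinct. We obtain
\[
|\nabla h_1(\xi_{\tau_1})\wedge\dots\wedge\nabla h_k(\xi_{\tau_k})|\ge\omega:=\nu^k,\qquad
\Br F(B)^2\le\prod_{j=1}^k\sup_B|F_{\tau_j}|^{2/k}.
\]
There are $O(K^{dk})$ such choices of $(\tau_j,h_j)_{j\le k}$. So it suffices to fix one and to bound $\sum_B\mu(B)\prod_j\sup_B|F_{\tau_j}|^{2/k}$.

Let $W=\sum_B\mu(B)K^{-d}\chi_B$. Then $W\lesssim1$, and $\int_PW\lesssim\delta^{-\alpha}$ for every cube $P$ of side $\delta^{-1}$. By \eqref{PP}, the sum to be bounded is at most a constant times
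\[
\sup_{y_1,\dots,y_k}\int W\prod_{j=1}^k|F_j|^{2/k},\qquad F_j=F_{\tau_j}(\cdot+y_j).
\]
Tile $\R^d$ by cubes $P$ of side $\delta^{-1}$. Since $K^{-1}=\omega^3$, Lemma \ref{ml} applies to the functions $\psi_PF_j$. With $\eta=\kappa/2$, it combines with H\"older's inequality to give
\begin{align*}
\int_PW\prod_j|F_j|^{2/k}
&\le\Big(\int_PW^k\Big)^{1/k}\Big\|\prod_j|\psi_PF_j|^{1/k}\Big\|_{L^{\frac{2k}{k-1}}(P)}^2\\
&\lesssim K^C\delta^{-\frac\alpha k+1-\kappa}\prod_j\|\psi_PF_j\|_2^{2/k}.
\end{align*}
The exponent of $\delta$ equals $\kappa$. We sum in $P$ using H\"older's inequality and the bound $\sum_P\|\psi_PF_j\|_2^2\lesssim\|F\|_2^2$.
\end{proof}

\section{Reduction to flat sets}\label{s5}

The next proposition shows that, up to a power saving, the weighted $L^2$ constant of a hypersurface is controlled by its flat sets.

\begin{proposition}\label{flat}
There is $A=A(d,\alpha,N)\ge1$ such that, for all $\mu\in\mathfrak M_\alpha$ and $0<\lambda<1$,
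\[
Q_\mu\big(\{\xi\in\Omega:|g(\xi)|\le\lambda^A\}\big)\lesssim\lambda+\Lambda(\lambda),\qquad
\Lambda(\lambda):=\sup_{\dim U=\ell}Q_\mu(\mathcal F_U(\lambda)).
\]
\end{proposition}

\begin{proof}
We prove by descending induction on $m$ that there is $A_m=A_m(d,\alpha,N)$ with
\begin{equation}\label{ind}
Q_\mu(\Sigma)\lesssim\lambda+\Lambda(\lambda)\qquad\text{for all }0<\lambda<1\text{ and }\Sigma\in\mathbf\Sigma_m(\lambda,A_m).
\end{equation}
The case $m=1$ gives the proposition, because $|\nabla g|\ge1$ on $\Omega$. For $m=d+1$ the sets \eqref{class} are empty, and we take $A_{d+1}=1$.

Assume \eqref{ind} for $m+1$. Since $Q_\mu(\Omega_{d+2})\lesssim1$, we may suppose that $\lambda$ is small. Let $\lambda_1$ be as in Lemma \ref{geo} with $A=A_{m+1}$, and put
\[
\nu=\lambda_1/2,\qquad K=\nu^{-3k},\qquad\delta=\lambda^{A_m}.
\]
Then $K\le\lambda^{-6k(3A_{m+1})^{N-1}}$. So we can choose $A_m$, depending only on $d,\alpha,N$, such that
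\begin{equation}\label{choice}
\delta\le K^{-1},\qquad K^{C+2d}\delta^\kappa\le\lambda,
\end{equation}
where $C$ and $\kappa$ come from Proposition \ref{broad}.

Let $\Sigma\in\mathbf\Sigma_m(\lambda,A_m)$ be defined by $g_1,\dots,g_m$, and let $F$ have spectrum in $\Sigma$. For each cube $B$ of side $K$, let $V_B$ attain the minimum in $\Br F(B)$. Let $F_B$ be the sum of the $F_\tau$ over the $V_B$-narrow cubes $\tau$. On $B$ we have $|F|\le|F_B|+O(K^d)\Br F(B)$. Hence
\begin{equation}\label{bn}
\int|F|^2\,d\mu\lesssim K^{2d}\|F\|_{{\rm BL}_k(\mu)}^2+\sum_B\int|\psi_BF_B|^2\,d\mu .
\end{equation}
By Proposition \ref{broad} and \eqref{choice}, the first term is $O(\lambda)\|F\|_2^2$.

For the second term, fix $B$ and put $U=V_B^\perp$, so that $\dim U=\ell$. Every point $\xi$ in the spectrum of $\psi_BF_B$ is within $O(K^{-1})$ of $\xi_\tau$ for some $V_B$-narrow cube $\tau$. Therefore $\xi\in\Omega_{m+1}$, and for all unit vectors $v\in U$,
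\begin{gather*}
|g_i(\xi)|\le\delta+O(K^{-1}),\qquad|\partial_vg_i(\xi)|\le\nu+O(K^{-1}),\\
|\nabla g_1\wedge\dots\wedge\nabla g_m|(\xi)\ge\lambda-O(K^{-1}).
\end{gather*}
Since $\delta\le K^{-1}\le\nu^6$ and $\lambda$ is small, these imply \eqref{Z}. So $\psi_BF_B$ has spectrum in the set $Z$ of Lemma \ref{geo}.

That lemma, \eqref{sub}, the induction hypothesis and the monotonicity of $\Lambda$ give $Q_\mu(Z)\lesssim\lambda+\Lambda(\lambda)$, uniformly in $B$. Finally, for each $B$ the spectra of the functions $\psi_BF_\tau$ have bounded overlap. Thus
\[
\sum_B\int|\psi_BF_B|^2\,d\mu\lesssim(\lambda+\Lambda(\lambda))\sum_B\sum_\tau\|\psi_BF_\tau\|_2^2\lesssim(\lambda+\Lambda(\lambda))\|F\|_2^2 .
\]
Inserting this into \eqref{bn} proves \eqref{ind} for $m$.
\end{proof}

\section{Proof of the main theorem}\label{s6}

\subsection{The maximal estimate}
Part (ii) of Theorem \ref{main} is a consequence of the following proposition, in which $\phi$ need only be smooth.

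\begin{proposition}\label{mx}
Let $n\ge0$. Let $\phi\in\mathbf\Phi(N,\theta,C_0)$ on a closed ball $D\subset\R^n$, and let $D'$ be a smaller concentric closed ball. There is $\e=\e(n,N,\theta)>0$ such that
\[
\|F\|_{L^2_xL^\infty_t}^2\lesssim\delta^\e\|F\|_2^2\qquad(0<\delta\le1)
\]
whenever $F$ has spectrum in $\{(\xi,\tau):\xi\in D',\ |\tau-\phi(\xi)|\le\delta\}$. The constant depends only on $n,N,\theta,C_0$, the two radii, and bounds for finitely many derivatives of $\phi$ on $D$.
\end{proposition}

\begin{proof}
We induct on $n$. When $n=0$, $F$ is a function of $t$ with spectrum in an interval of length $2\delta$, so $\|F\|_\infty^2\lesssim\delta\|F\|_2^2$.

Let $n\ge1$. After a modulation we may assume that $D$ is centered at the origin. Choose a measurable function $t(x)$ with $|F(x,t(x))|\ge\frac12\sup_t|F(x,t)|$. Let $\mu$ be the image of Lebesgue measure under $x\mapsto(x,t(x))$, divided by the volume of the unit ball. Then $\mu\in\mathfrak M_n$, and it suffices to bound $\int|F|^2\,d\mu$.

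We apply Proposition \ref{flat} with
\[
d=n+1,\quad\alpha=n,\quad g(\xi,\tau)=\tau-\phi(\xi),\quad\Omega=\{(\xi,\tau):\xi\in D',\ |g|\le1\}.
\]
Here $\ell=1$. Choose $\rho$ so that $\Omega_{d+2}\subset D''\times\R$, where $D''$ is the concentric ball whose radius is midway between those of $D'$ and $D$. Put $\lambda=\delta^{1/A}$. We may assume that $\lambda$ is small, since $Q_\mu(\Omega)\lesssim1$. It remains to bound $Q_\mu(\mathcal F_U(\lambda))$ by a positive power of $\lambda$, uniformly in the line $U$.

Let $U$ be spanned by the unit vector $(v',b)\in\R^n\times\R$, and suppose that $(\xi,\tau)\in\mathcal F_U(\lambda)$. Then $|b-v'\cdot\nabla\phi(\xi)|\le\lambda$, which forces $|v'|\gtrsim1$. Put $v=v'/|v'|$. The higher order conditions in the definition of $\mathcal F_U(\lambda)$ give $|\partial_v^j\phi(\xi)|\lesssim\lambda$ for $2\le j\le N$. Let $\xi^*=\xi-(\xi\cdot v)v$. By \eqref{T},
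\begin{equation}\label{cyl}
\xi^*\in D''\cap v^\perp,\qquad|\tau-\phi(\xi^*)|\lesssim\lambda^\theta .
\end{equation}

Now let $G$ have spectrum in $\mathcal F_U(\lambda)$. For $y\in\R$, define $G_y(x^*,t)=G(x^*+yv,t)$ on $v^\perp\times\R$. Its spectrum lies in the set of $(\xi^*,\tau)$ satisfying \eqref{cyl}. The restriction of $\phi$ to $D\cap v^\perp$ lies in $\mathbf\Phi(N,\theta,C_0)$, with the same derivative bounds. So the induction hypothesis applies uniformly in $v$ and $y$, with exponent $\e'=\e(n-1,N,\theta)$. It gives
\[
\int|G|^2\,d\mu\lesssim\int_\R\|G_y\|_{L^2_{x^*}L^\infty_t}^2\,dy\lesssim\lambda^{\theta\e'}\int_\R\|G_y\|_2^2\,dy=\lambda^{\theta\e'}\|G\|_2^2 .
\]
The proposition follows with $\e=\min\{1,\theta\e'\}/A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Cover $\{\frac14\le|\xi|\le4\}$ by finitely many closed balls $D'$ whose doubles $D$ avoid the origin. By Lemma \ref{an}, Proposition \ref{mx} applies on each of them. Splitting $\widehat F$ among the balls gives \eqref{loc} with some $\e\in(0,1)$, and Lemma \ref{red} finishes the proof.
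\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
We already know that $s(\phi)\le s_a$. By hypothesis there are $\xi_0\ne0$, a unit vector $v$, $b\neq0$ and $0<h<\min\{1,|\xi_0|/2\}$ such that
\[
\phi(\xi_0+rv)=\phi(\xi_0)+rb\qquad(|r|\le h).
\]
Let $c>0$ be a small constant and let $R$ be large. Let $\widehat f$ be the characteristic function of
\[
\{\xi_0+rv+\zeta:\ |r|\le h,\ \zeta\in v^\perp,\ |\zeta|\le c/R\}.
\]
On this set, for $|x|,|t|\le R$,
\[
x\cdot\xi+t\phi(\xi)=x\cdot\xi_0+t\phi(\xi_0)+r(x\cdot v+tb)+O(c).
\]
Hence $|e^{it\phi(D)}f(x)|\gtrsim R^{1-n}$ if in addition $|x\cdot v+tb|\le c$. Since $b\ne0$, there is a set $X\subset B(0,R)$ with $|X|\gtrsim R^n$, such that each $x\in X$ satisfies this condition for some $t\in(0,R]\cap\frac c{|b|}\mathbb Z$.

Fix a small $\eta>0$. For large dyadic $L$, take $R=L^{2s_a-\eta}$ and $f_L(x)=f(Lx)$. Then $\|f_L\|_{H^s}^2\sim L^{2s-n}R^{1-n}$. The rescaled times form the finite set
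\[
T_L=L^{-a}\big((0,R]\cap\tfrac c{|b|}\mathbb Z\big)\subset(0,L^{-\eta}].
\]
So $\bigcup_LT_L$ can be arranged as a sequence $t_j\to0$. Put $Mf=\sup_j|e^{it_j\phi(D)}f|$. We have shown that $Mf_L\gtrsim R^{1-n}$ on the set $L^{-1}X\subset B(0,1)$.

Suppose that almost everywhere convergence along $(t_j)$ holds for all data in $H^s$. Then $Mf<\infty$ almost everywhere for every $f\in H^s$. By Banach's principle and Nikishin's theorem \cite[Ch.~VI]{GR}, there is a set $E\subset B(0,1)$ of positive measure such that
\[
|\{x\in E:Mf(x)>\gamma\}|\lesssim\gamma^{-2}\|f\|_{H^s}^2\qquad(f\in H^s,\ \gamma>0).
\]
By averaging over translations in $B(0,2)$, some translate of $L^{-1}X$ meets $E$ in measure $\gtrsim(R/L)^n$. Testing on the corresponding translate of $f_L$ gives
\[
(R/L)^n\lesssim R^{2n-2}L^{2s-n}R^{1-n},
\]
that is, $R\lesssim L^{2s}$. Thus $2s\ge2s_a-\eta$, and we let $\eta\to0$.
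\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) On a line at distance $b$ from the origin, $|\xi|^a=(r^2+b^2)^{a/2}$. The second derivative in $r$ is
\[
a(r^2+b^2)^{a/2-2}\big((a-1)r^2+b^2\big),
\]
whose zeros with $(r,b)\ne(0,0)$ are simple. By compactness, \eqref{T} holds with $N=3$ and $\theta=1$ on every closed ball avoiding the origin. So the exponent in Proposition \ref{mx} depends only on $n$.

(b) If $\phi(\xi+rv)$ is affine in $r$, then the coefficient of $r^3$ gives $v_1=0$, and the coefficient of $r^2$ then gives $\xi_1=0$. So $\phi$ vanishes on the line, and Theorem \ref{main}(ii) applies.

(c) If $\phi(\xi+rv)$ is affine in $r$, the coefficients of $r^a$ and $r^{a-1}$ give $\phi(v)=0$ and $\nabla\phi(v)\cdot\xi=0$. By Euler's identity, also $\nabla\phi(v)\cdot v=0$. Since $\nabla\phi(v)\ne0$ and $n=2$, the vector $\xi$ is a multiple of $v$. Again $\phi$ vanishes on the line.
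\end{proof}

\subsection{Fourier decay of fractal measures}
We close with a second consequence of Proposition \ref{flat}. Let $S\subset\R^d$ be a smooth hypersurface with surface measure $\sigma$, and let $S_0\subset S$ be compact. Let $\beta(\alpha)$ be the supremum of those $\beta$ for which
\[
\int_{S_0}|\widehat\mu(R\xi)|^2\,d\sigma(\xi)\lesssim R^{-\beta}c_\alpha(\mu)\|\mu\|,\qquad c_\alpha(\mu)=\sup_{x,\,r>0}\frac{\mu(B(x,r))}{r^\alpha},
\]
for all $R\ge1$ and all positive measures $\mu$ on the unit ball. The bound $\beta(\alpha)\ge\alpha-1$ needs no curvature \cite{Sj2}. Improvements are known for particular surfaces, including spheres, cones and hyperbolic paraboloids \cite{Wo,DZ,DHL,BEH}.

We say that $S$ has \emph{infinite order of contact} at $\xi$ with the plane $\xi+U$ if a local defining function of $S$, restricted to $\xi+U$, vanishes to infinite order at $\xi$.

\begin{theorem}\label{decay}
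Let $1\le\alpha<d$ and $\ell=d-\lfloor\alpha\rfloor$.
\begin{enumerate}
\item[(i)] If at no point of $S_0$ does $S$ have infinite order of contact with an $\ell$-plane, then $\beta(\alpha)>\alpha-1$.
\item[(ii)] If it does at an interior point of $S_0$, then $\beta(\alpha)=\alpha-1$.
\end{enumerate}
\end{theorem}

Part (i) can be read as a fractal uncertainty principle. It is not covered by that of Cohen \cite{Coh}, because a smooth hypersurface is not porous on lines at small scales. The example in (ii) is of the same kind as those in \cite{BEH}.

\begin{proof}
After cutting $S_0$ into finitely many pieces, we may assume that $S=\{g=0\}$ near $S_0$, with $|\nabla g|\ge1$. Let $\Omega$ be a small compact neighborhood of $S_0$. Given $f\in L^2(S_0)$, put $Ef(x)=\int_{S_0}e^{ix\cdot\xi}f\,d\sigma$ and $F=\psi(\cdot/R)Ef$. For large $R$, $F$ has spectrum in $\Sigma_R=\{\xi\in\Omega:|g|\le C/R\}$. By Plancherel's theorem on hyperplanes, $\|F\|_2^2\lesssim R\|f\|_2^2$.

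The measure $\mu_R(X)=R^\alpha c_\alpha(\mu)^{-1}\mu(X/R)$ lies in $\mathfrak M_\alpha$, and
\[
\int|Ef(Rx)|^2\,d\mu(x)\lesssim c_\alpha(\mu)R^{1-\alpha}Q_{\mu_R}(\Sigma_R)\|f\|_2^2 .
\]
By duality and the Cauchy--Schwarz inequality,
\[
\int_{S_0}|\widehat\mu(R\xi)|^2\,d\sigma\lesssim R^{1-\alpha}Q_{\mu_R}(\Sigma_R)\,c_\alpha(\mu)\|\mu\| .
\]
In particular $\beta(\alpha)\ge\alpha-1$.

In case (i), use the compactness of $S_0$ and of the Grassmannian. For $N$ large, and $\Omega$, $\rho$ and $\lambda$ small enough, the set $\mathcal F_U(\lambda)$ is empty for every $\ell$-dimensional $U$. Proposition \ref{flat} then gives $Q_{\mu_R}(\Sigma_R)\lesssim R^{-1/A}$, so $\beta(\alpha)\ge\alpha-1+1/A$.

In case (ii), let $\xi_0+U$ be the plane. Write $x=x'+x''$ with $x'\in U$ and $x''\in U^\perp$. Take a non-zero $\varphi\in C_c^\infty(B(0,\frac12))$ with $\varphi\ge0$ and $\widehat\varphi\ge0$, and set
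\[
d\mu=R^{d-\alpha}\big(1+\cos(R\xi_0\cdot x)\big)\varphi(Rx'+x'')\,dx,\qquad M=R^{d-\alpha-\ell}.
\]
Then $\|\mu\|\lesssim M$, and $c_\alpha(\mu)\lesssim1$ because $d-\ell\le\alpha$. Moreover
\[
\widehat\mu(R\xi)\ge\tfrac12M\,\widehat\varphi\big((\xi-\xi_0)'+R(\xi-\xi_0)''\big).
\]
Write $S$ as a graph over its tangent plane at $\xi_0$, which contains $U$. Fix $0<\eta<1$. Consider the piece of $S$ lying over a box of side $R^{-\eta}$ in the directions of $U$, and of side $c/R$ in the other $d-1-\ell$ tangent directions. By the infinite order of contact, $|(\xi-\xi_0)''|\lesssim c/R$ on this piece when $R$ is large. So $\widehat\mu(R\xi)\gtrsim M$ there if $c$ is small, and
\[
\int_{S_0}|\widehat\mu(R\xi)|^2\,d\sigma\gtrsim M^2R^{-\eta\ell-(d-1-\ell)}=MR^{1-\alpha-\eta\ell}.
\]
Hence $\beta(\alpha)\le\alpha-1+\eta\ell$, and we let $\eta\to0$.
\end{proof}

\end{document}
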